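\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{The Inversion Height of a Free Field over any Skew Field is Infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any skew field and let $H$ be a free group of rank at least two. We prove that every crossed product $KH$ has infinite inversion height in its Malcev--Neumann series ring, and we obtain the analogous result for free Lie algebras. The main step extends Reutenauer's theorem on the inverse of a generic matrix to skew coefficients, which answers a question of Herbera and S\'anchez. We deduce that the height is infinite for every crossed product by an ordered group that virtually maps onto a nonabelian free group.

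We also show that each of the values $1,2,3,\dots,\infty$ is the inversion height of a field of fractions of the free algebra, and of the free group algebra, of any given finite rank at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field, not necessarily commutative, let $H$ be the free group on a set $X$ with $|X|\geq2$, and let $KH$ be a crossed product. Once $H$ is ordered, $KH$ lies in the Malcev--Neumann field $K((H,<))$. The subfield it generates is reached by adjoining inverses repeatedly, and the number of rounds needed is the \emph{inversion height} of the embedding.

For the group algebra over a commutative field, B.~H.~Neumann conjectured that this height is infinite \cite[p.~215]{Neumann}. Reutenauer showed that the entries of the inverse of a generic $m\times m$ matrix have height $m$ over the free algebra \cite[Theorem~2.1]{Reu}, and this settles the case of infinite $X$. Herbera and S\'anchez \cite{HS} completed the proof by reducing finite $X$ to infinite $X$. Their reduction applies to all crossed products, but Reutenauer's theorem needs commutative coefficients, and they asked whether it extends to skew fields. We show that it does, and obtain the following.

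\medskip
\begin{enumerate}[\ \ (A)]
\item For every field $K$ and every crossed product $KH$, the inversion height of $KH\hookrightarrow K((H,<))$ is infinite. More precisely, if $x,y\in X$ are distinct, each entry of the inverse of $(\bar x^{\,i+j}\bar y\,\bar x^{-i-j})_{0\leq i,j<m}$ has height exactly $m-1$.
\item The height of $KG\hookrightarrow K((G,<))$ is infinite for every crossed product by an ordered group $G$ that has a subgroup of finite index mapping onto a nonabelian free group.
\item If $k$ is a commutative field, $X$ is finite and $1\leq n\leq\infty$, then both $k\langle X\rangle$ and $k[H]$ have a field of fractions of inversion height exactly $n$.
\end{enumerate}
\medskip

The main theorem of \cite{HS} gives (A) for group algebras over commutative fields, and the case $n=\infty$ of (C). The values $n=1,2$ of (C) were obtained in \cite{HS07}. We know of no earlier example with $2<n<\infty$.

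In Section~\ref{sec:linear} we prove the extension of Reutenauer's theorem, without using the commutative case. An element of height $n$ is represented by a linear matrix with only $n$ nonzero subdiagonals, and the lower bound comes from counting dimensions of blocks of zeros. The argument covers Hankel matrices, so that $2m-1$ variables suffice in place of $m^2$. Linear representations in free fields were developed by Cohn and Reutenauer \cite{CR}. The idea of bounding nesting by the connectivity of a representation goes back to Eggan \cite{Eggan}, and it also underlies \cite{Reu}.

In Section~\ref{sec:crossed} we combine this with the reduction of \cite{HS} to prove (A) and its analogue for Lie algebras. Section~\ref{sec:other} treats Cohn's free fields, in which the variables do not commute with the coefficients, and proves (B).

Section~\ref{sec:finite} contains the proof of (C), by a construction that raises the height by exactly one. It recovers many generators from a single element by means of commutators, a device taken from B.~H.~Neumann and H.~Neumann \cite{NN}.

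One would like to know whether, for every ordered group $G$, the height of $KG\hookrightarrow K((G,<))$ is infinite unless $KG$ is an Ore domain. Corollary~\ref{coro:raag} confirms this for subgroups of right-angled Artin groups. We have not been able to decide it in general, even when $G$ contains a nonabelian free subgroup.

\section{Preliminaries}

Fields need not be commutative, except that $k$ always denotes a commutative one. A \emph{field of fractions} of a ring $R$ is a field that contains $R$ and is generated by $R$ as a field. For crossed products we use the notation of \cite{HS}, with $\bar1=1$. Results of \cite{HS} are quoted with the numbering of the arXiv version.

\subsection{Inversion height}
Let $R$ be a subring of a field $E$. Put $E_R(0)=R$, and let $E_R(n+1)$ be the subring generated by $E_R(n)$ and the inverses of its nonzero elements. The \emph{height} $\h_R(f)$ of $f$ is the least $n$ with $f\in E_R(n)$. The \emph{inversion height} of $R\hookrightarrow E$ is the least $n$ for which $E_R(n)$ is a field, or $\infty$ if there is none. We often use the fact that $S\subseteq E_R(i)$ implies $E_S(j)\subseteq E_R(i+j)$.

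\begin{lem}\label{lem:gauss}
Let $M\in GL_m(E)$ have entries in $E_R(j)$. Then $M^{-1}$ has entries in $E_R(j+m)$. If some entry of $M$ is a unit of $E_R(j)$, then $M^{-1}$ has entries in $E_R(j+m-1)$.
\end{lem}

\begin{proof}
Pivot on a nonzero entry $a$, taken to be a unit of $E_R(j)$ in the second case. The Schur complement $M'$ is invertible of size $m-1$, with entries in $E_R(j+1)$, respectively $E_R(j)$. The entries of $M^{-1}$ are polynomials in $a^{-1}$ and the entries of $M$ and $M'^{-1}$. Now use induction on $m$.
\end{proof}

\subsection{Skew polynomials and series}
The \emph{leading term} of a nonzero Malcev--Neumann series is its term at the least element of its support.

\begin{prop}[Herbera--S\'anchez]\label{prop:HS}
Let $F$ be a field of fractions of $S$.
\begin{enumerate}[\rm(i)]
\item Let $\delta$ be a derivation, or $\alpha$ an automorphism, of $S$ that extends to $F$. Then each $f\in F$ has the same height over $S[x;\delta]\subseteq F(x;\delta)$, respectively over $S[x,x^{-1};\alpha]\subseteq F(x;\alpha)$, as over $S$.
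\item Let an ordered group $\Gamma$ act on $F$, preserving $S$. Let $\LL_j$ be the subring of $F((\Gamma,<))$ of series with coefficients in $F_S(j)$. The inverse of a nonzero $f\in\LL_j$ lies in $\LL_{j+1}$. It lies in $\LL_j$ if the leading coefficient of $f$ is a unit of $F_S(j)$.
\end{enumerate}
\end{prop}

Part (i) is \cite[Propositions~3.4 and~3.5]{HS}. Part (ii) follows, as in \cite[Theorem~5.1]{HS}, from the formula $f^{-1}=t^{-1}\sum_{l\geq0}(1-ft^{-1})^l$, where $t$ is the leading term of $f$.

\subsection{Universal fields}\label{sec:universal}
We use the following facts from \cite{Cohn95,Cohn06}. A coproduct of firs over a field is a fir. The universal field of fractions of a fir $R$ is its matrix localization at all full matrices, so automorphisms of $R$ extend to it. A composite of matrix localizations is a matrix localization. If a matrix localization of a fir $R$ is a field, then it is the universal field of fractions: the inverted matrices are full, so it maps to the universal field.

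A crossed product $KH$ of a field by a free group is a fir. Its universal field of fractions is the subfield it generates in $K((H,<))$, for any ordering of $H$; see \cite{Lewin} and \cite[Section~2]{LL}. A crossed product $K*U(L)$, with $L$ the free Lie $k$-algebra on a set $Z$ and $k$ central in $K$, is the coproduct over $K$ of rings $K[\bar z;\delta_z]$, $z\in Z$, and so it is a fir \cite[Lemma~6.6]{HS}.

\section{Inversion height and linear matrices}\label{sec:linear}

Throughout this section $K\subseteq D$ are fields, $A$ is a $K$-subbimodule of $D$ containing $K$, and $R$ is the subring generated by $A$. Write $[a]$ for the class of $a$ in $A/K$. We assume that $A$ is \emph{differentially free} in $D$, by which we mean that there is a derivation
\[
\partial\colon D\longrightarrow \Omega=D\otimes_K(A/K)\otimes_KD
\quad\text{with}\quad \partial(a)=1\otimes[a]\otimes1\quad(a\in A).
\]
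In particular $\partial(K)=0$.

Rows over $K$ form left $K$-spaces and columns form right $K$-spaces. A \emph{zero block} of $P\in M_p(A)$ is a pair of subspaces $U\subseteq K^{1\times p}$, $V\subseteq K^{p\times1}$ with $UPV=0$. Its \emph{size} is $\dim U+\dim V$.

For free algebras the next lemma is Cohn's theorem on non-full linear matrices \cite[Section~6.3]{Cohn06}. The proof by differentiation is close to an argument of Mai, Speicher and Yin \cite{MSY}.

\begin{lem}\label{lem:hollow}
A matrix $P\in M_p(A)$ is invertible over $D$ if and only if all its zero blocks have size at most $p$.
\end{lem}

\begin{proof}
If $P$ is invertible and $(U,V)$ is a zero block, then the $D$-spaces spanned by $U$ and by $PV$ are orthogonal and have dimensions $\dim U$ and $\dim V$. So the size is at most $p$.

Suppose that $P\eta=0$ for a nonzero column $\eta$ over $D$. Choose bases with $D=\bigoplus_\alpha e_\alpha K=\bigoplus_\beta Kd_\beta$, and write $\eta=\sum_\beta v_\beta d_\beta$ with $v_\beta\in K^{p\times1}$. Let $V$ be the span of the $v_\beta$, put $s=\dim V$, and let $U=\{\lambda\in K^{1\times p}\mid\lambda PV=0\}$. Since $P\eta=0$, the $D$-span of $PV$ has dimension at most $s-1$. Hence the rows $\xi$ over $D$ with $\xi PV=0$ form a $D$-space of dimension at least $p-s+1$.

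Write such a row as $\xi=\sum_\alpha e_\alpha\lambda_\alpha$ with $\lambda_\alpha\in K^{1\times p}$. We have $\xi P\,\partial(\eta)=\sum_\beta\xi Pv_\beta\,\partial(d_\beta)=0$, and so
\[
0=\xi\,\partial(P\eta)=\xi\,\partial(P)\,\eta=\sum_{\alpha,\beta}e_\alpha\otimes[\lambda_\alpha Pv_\beta]\otimes d_\beta .
\]
Thus every $\lambda_\alpha Pv_\beta$ lies in $K$. Now $\sum_\beta(\lambda_\alpha Pv_\beta)d_\beta=\lambda_\alpha P\eta=0$ forces $\lambda_\alpha Pv_\beta=0$, that is, $\lambda_\alpha\in U$. Therefore $\xi$ lies in the $D$-span of $U$, and $\dim U\geq p-s+1$.
\end{proof}

We call a square matrix $P$ over $A$ \emph{$n$-Hessenberg} if
\[
P_{ij}=0\ \text{ for } i>j+n,\qquad P_{ij}\in K\ \text{ for } i=j+n .
\]

\begin{lem}\label{lem:hessenberg}
Every $f\in D_R(n)$ has the form $uP^{-1}v$, where $P$ is an $n$-Hessenberg matrix over $A$ that is invertible over $D$, and $u$, $v$ are a row and a column over $K$.
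\end{lem}

\begin{proof}
Let $\mathcal S_n$ be the set of elements of this form. Then $\mathcal S_n\subseteq\mathcal S_{n+1}$. Also $A\subseteq\mathcal S_0$, because $a$ is an entry of $\left(\begin{smallmatrix}1&-a\\0&1\end{smallmatrix}\right)^{-1}$. If $f=uP^{-1}v$ and $f'=u'P'^{-1}v'$ are in $\mathcal S_n$, then
\[
f-f'=(u,-u')\begin{pmatrix}P&0\\0&P'\end{pmatrix}^{-1}\begin{pmatrix}v\\v'\end{pmatrix},\qquad
ff'=(u,0)\begin{pmatrix}P&-vu'\\0&P'\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix}.
\]
Both block matrices are $n$-Hessenberg, so $\mathcal S_n$ is a ring. If $f\neq0$, the matrix $\left(\begin{smallmatrix}u&0\\P&v\end{smallmatrix}\right)$ is invertible and $(n+1)$-Hessenberg, and the lower left entry of its inverse is $-f^{-1}$. Hence $D_R(n)\subseteq\mathcal S_n$ by induction.
\end{proof}

We call $Q\in M_m(A)$, $m\geq 1$, \emph{complete} if $\mu Qw\notin K$ for all nonzero $\mu\in K^{1\times m}$ and $w\in K^{m\times1}$.

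\begin{ex}\label{ex:complete}
Let $z_0,z_1,\dotsc\in A\setminus K$ be such that the sum of the bimodules $K[z_l]K$ in $A/K$ is direct. A \emph{generic} matrix, whose entries are distinct elements $z_l$, is clearly complete. So is the \emph{Hankel} matrix $Q=(z_{i+j})_{0\leq i,j<m}$. Indeed, if $i$ and $j$ are the largest indices with $\mu_i\neq0$ and $w_j\neq0$, then the component of $[\mu Qw]$ in the summand of index $i+j$ is $\mu_i[z_{i+j}]w_j\neq0$.
\end{ex}

\begin{theo}\label{theo:main}
Let $Q\in M_m(A)$ be complete. Then $Q$ is invertible over $D$, and $\h_R(u'Q^{-1}v')=m$ for all nonzero $u'\in K^{1\times m}$ and $v'\in K^{m\times1}$. In particular, every entry of $Q^{-1}$ has height $m$.
\end{theo}

\begin{proof}
In a zero block of $Q$ one of the two subspaces is zero, so $Q$ is invertible by Lemma~\ref{lem:hollow}. Put $f=u'Q^{-1}v'$. Lemma~\ref{lem:gauss} gives $\h_R(f)\leq m$. Suppose that $f\in D_R(n)$, and write $f=uP^{-1}v$ as in Lemma~\ref{lem:hessenberg}, with $P\in M_p(A)$. We must show that $m\leq n$.

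\medskip
\noindent\underline{Step 1:} There are subspaces $U\subseteq K^{1\times p}$, $V\subseteq K^{p\times1}$ and $K$-linear maps $\varphi\colon U\to K^{1\times m}$, $\psi\colon V\to K^{m\times1}$ such that
\begin{equation}\label{eq:frame}
\dim U+\dim V=p+m,\qquad \lambda Pz=-\varphi(\lambda)Q\psi(z)\quad(\lambda\in U,\ z\in V).
\end{equation}

The matrix
\[
M=\begin{pmatrix}P&0&v\\0&Q&v'\\u&-u'&0\end{pmatrix}
\]
annihilates the column $(P^{-1}v;Q^{-1}v';-1)$. By Lemma~\ref{lem:hollow} it has a zero block $(\tilde U,\tilde V)$ of size at least $p+m+2$. For $(\lambda,\mu,\nu)\in\tilde U$ and $(z;w;t)\in\tilde V$ we have
\begin{equation}\label{eq:pairing}
\lambda Pz+\mu Qw+(\lambda v+\mu v')t+\nu(uz-u'w)=0 .
\end{equation}
Let $U_0\subseteq\tilde U$ and $V_0\subseteq\tilde V$ be defined by $\nu=0$ and $t=0$. They give a zero block of the invertible matrix $P\oplus Q$, whose size is therefore at most $p+m$. It follows that $\dim U_0+\dim V_0=p+m$, that $U_0\neq\tilde U$, and that $V_0\neq\tilde V$.

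Let $U$ and $V$ be the images of $U_0$ and $V_0$ under the projections $(\lambda,\mu,0)\mapsto\lambda$ and $(z;w;0)\mapsto z$. It suffices to prove that these projections are injective, for then $\varphi(\lambda)=\mu$ and $\psi(z)=w$ satisfy \eqref{eq:frame}.

Suppose that $(0;w;0)\in V_0$ with $w\neq0$. By \eqref{eq:pairing}, $\mu Qw\in K$ for every $(\lambda,\mu,\nu)\in\tilde U$. By completeness, $\mu=0$ throughout $\tilde U$. Then $\dim U=\dim U_0$ and $(U,V)$ is a zero block of $P$, so $\dim U_0+\dim V\leq p$. Hence the kernel of $V_0\to V$ has dimension at least $m$, and $(0;w;0)\in V_0$ for \emph{all} $w\in K^{m\times1}$. Pairing these columns with a row in $\tilde U\setminus U_0$ gives $u'w=0$ for all $w$, contrary to $u'\neq0$. The injectivity of $U_0\to U$ follows symmetrically, using $V_0\neq\tilde V$ and $v'\neq0$.

\medskip
\noindent\underline{Step 2:} $m\leq n$.

Since $\dim U+\dim V>p$, the pair $(U,V)$ is not a zero block of $P$, so $\psi\neq0$. Let $j$ be least such that some $z_0\in V$ with $\psi(z_0)\neq0$ is supported on the first $j$ coordinates. Let $V'$ be the space of columns supported on the first $j-1$ coordinates, and $U'$ the space of rows supported on the coordinates $i\geq j+n$. Since $P$ is $n$-Hessenberg,
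\[
U'PV'=0,\qquad U'Pz_0\subseteq K,\qquad \dim U'+\dim V'\geq p-n .
\]
By the choice of $j$, the map $\psi$ vanishes on $V\cap V'$, so $UP(V\cap V')=0$. If $\lambda\in U\cap U'$, then $\varphi(\lambda)Q\psi(z_0)=-\lambda Pz_0\in K$, and completeness gives $\varphi(\lambda)=0$. So $(U\cap U')PV=0$. Consequently
\[
(U+U',\,V\cap V')\quad\text{and}\quad(U\cap U',\,V+V')
\]
are both zero blocks of $P$. Adding their sizes and applying Lemma~\ref{lem:hollow}, we get
\[
2p\geq\dim U+\dim V+\dim U'+\dim V'\geq(p+m)+(p-n).\qedhere
\]
\end{proof}

\section{The solution for crossed products}\label{sec:crossed}

Together with Example~\ref{ex:complete}, the following result is Reutenauer's theorem over an arbitrary field.

\begin{theo}\label{theo:skewReu}
Let $K$ be a field and $Z$ a set. Let $R$ be either
\begin{enumerate}[\rm(a)]
\item a crossed product $KN$, where $N$ is the free group on $Z$, or
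\item a crossed product $K*U(N)$, where $N$ is the free Lie $k$-algebra on $Z$ and $k$ is central in $K$.
\end{enumerate}
Let $D$ be the universal field of fractions of $R$, put $A=K+\sum_{z\in Z}K\bar z$, and let $S$ be the subring generated by $A$. If $Q\in M_m(A)$ is complete and $f$ is an entry of $Q^{-1}$, then $\h_S(f)=m$.

In case {\rm(a)}, if moreover some entry of $Q$ is a unit of $R$, then $\h_R(f)=m-1$.
\end{theo}

\begin{proof}
We check that $A$ is differentially free in $D$. As a $K$-ring, $R$ is presented by the generators $\bar z$, required to be invertible in case (a), and relations
\[
\bar zc=\sigma_z(c)\bar z+\delta_z(c)\qquad(c\in K).
\]
Here $\delta_z=0$ in case (a), and $\sigma_z$ is the identity in case (b).

Form the ring $D\oplus\Omega$ in which $\Omega$ is an ideal of square zero. A square matrix over this ring is invertible as soon as its image over $D$ is. Since $[\bar z]c=\sigma_z(c)[\bar z]$, the assignment
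\[
c\mapsto(c,0),\qquad \bar z\mapsto(\bar z,\,1\otimes[\bar z]\otimes1)
\]
defines a homomorphism $R\to D\oplus\Omega$. It inverts all full matrices, so it extends to $D$. The first component of the extension is the identity, and the second is the required derivation. Theorem~\ref{theo:main} now gives $\h_S(f)=m$.

In case (a) we have $R\subseteq D_S(1)$, so $\h_R(f)\geq m-1$. The reverse inequality is Lemma~\ref{lem:gauss}.
\end{proof}

To pass to two generators we follow the proofs of \cite[Theorems~4.5 and~4.6]{HS}.

\subsection{Free groups}

\begin{theo}\label{theo:group}
Let $K$ be a field, $H$ the free group on $X$, and $KH$ a crossed product. Let $E$ be its field of fractions in $K((H,<))$, and let $R^+$ be the subring generated by $K$ and the $\bar z$, $z\in X$. For distinct $x,y\in X$, the matrix
\[
Q_m=\bigl(\bar x^{\,i+j}\,\bar y\,\bar x^{-i-j}\bigr)_{0\leq i,j<m}
\]
is invertible over $E$, and every entry $f$ of its inverse satisfies
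\[
\h_{KH}(f)=m-1,\qquad\h_{R^+}(f)=m .
\]
In particular, if $|X|\geq2$, both $KH$ and $R^+$ have infinite inversion height in $E$.
\end{theo}

\begin{proof}
The normal closure $N$ of $X\setminus\{x\}$ is free on the elements $x^izx^{-i}$, where $i\in\Z$ and $z\in X\setminus\{x\}$. The subfield $F$ of $E$ generated by $KN$ is its universal field of fractions. Let $\alpha$ be conjugation by $\bar x$. Then $KH=KN[\bar x,\bar x^{-1};\alpha]$. The powers of $\bar x$ are linearly independent over $K((N,<))$, and so $E=F(\bar x;\alpha)$.

Let $S$ be the subring generated by $K$ and the elements $\bar x^i\bar z\bar x^{-i}$, so that $\alpha(S)=S$. By Example~\ref{ex:complete} and Theorem~\ref{theo:skewReu}, $Q_m$ is invertible, $\h_S(f)=m$ and $\h_{KN}(f)=m-1$. By Proposition~\ref{prop:HS}(i), $f$ has height $m-1$ over $KH$ and height $m$ over $S[\bar x,\bar x^{-1};\alpha]$. The latter ring contains $R^+$, so $\h_{R^+}(f)\geq m$. Finally, $KH\subseteq E_{R^+}(1)$ gives $\h_{R^+}(f)\leq m$.
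\end{proof}

\subsection{Free Lie algebras}

\begin{theo}\label{theo:lie}
Let $L$ be the free Lie $k$-algebra on $X$, let $K$ be a field with $k$ as a central subfield, and let $E$ be the universal field of fractions of a crossed product $K*U(L)$. For distinct $x,y\in X$, the matrix $\bigl((\ad\bar x)^{i+j}\bar y\bigr)_{0\leq i,j<m}$ is invertible over $E$, and every entry of its inverse has height $m$ over $K*U(L)$. In particular, if $|X|\geq2$, the inversion height of $K*U(L)\hookrightarrow E$ is infinite.
\end{theo}

\begin{proof}
By Lazard elimination \cite[Chapter~0]{ReuLie}, the ideal $N$ generated by $X\setminus\{x\}$ is free on the elements $(\ad x)^iz$, where $i\geq0$ and $z\in X\setminus\{x\}$. We have $K*U(L)=(K*U(N))[\bar x;\delta]$ with $\delta=\ad\bar x$. By \cite[Proposition~6.8]{HS}, $E=F(\bar x;\delta)$, where $F$ is the universal field of fractions of $K*U(N)$.

The element $(\ad\bar x)^l\bar y$ differs from $\overline{(\ad x)^ly}$ by an element of $K$. So the matrix is complete by Example~\ref{ex:complete}, and the entries of its inverse have height $m$ over $K*U(N)$ by Theorem~\ref{theo:skewReu}. Now apply Proposition~\ref{prop:HS}(i).
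\end{proof}

\section{Further embeddings of infinite inversion height}\label{sec:other}

The freedom to choose the field and the action in Theorem~\ref{theo:group} allows us to absorb other parts of a ring into the coefficients. We begin with Cohn's free rings.

\begin{coro}
Let $k$ be a central subfield of a field $K$, and let $|X|\geq2$. The coproduct $K\amalg_kk\langle X\rangle$ has infinite inversion height in its universal field of fractions.
\end{coro}

\begin{proof}
Let $H$ be the free group on $X$. Let $C$ be the coproduct over $k$ of copies of $K$ indexed by $H$, with $H$ permuting the factors. Inverting $X$ in $K\amalg_kk\langle X\rangle$ gives $K\amalg_kk[H]$, which is the skew group ring $CH$. Inverting the full matrices over the fir $C$ then gives the skew group ring $K'H$, where $K'$ is the universal field of fractions of $C$. By \S\ref{sec:universal}, the universal field of fractions $E$ of $K'H$ is also that of $K\amalg_kk\langle X\rangle$. Heights over $K'H$ are unbounded in $E$ by Theorem~\ref{theo:group}, and hence so are heights over its subring $K\amalg_kk\langle X\rangle$.
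\end{proof}

Let $E$ be a field of fractions of a crossed product $KG$. For a subgroup $G'\leq G$, write $E^{G'}$ for the subfield generated by $KG'$. We call $E$ a \emph{Linnell} field of fractions (cf.\ \cite{Linnell}) if, for every $G'$, elements $\bar g$ taken from distinct cosets $G'g$ are left linearly independent over $E^{G'}$. When $G$ is ordered, the field of fractions in $K((G,<))$ has this property, because $E^{G'}\subseteq K((G',<))$.

A Linnell field of fractions is in particular Hughes-free. So Hughes' uniqueness theorem \cite{Hughes} implies that a crossed product of a field by a free group has only one Linnell field of fractions, up to isomorphism over the crossed product.

\begin{theo}\label{theo:large}
Let $G$ be a group with a subgroup of finite index that maps onto a nonabelian free group. For any field $K$ and any crossed product $KG$, every Linnell field of fractions $E$ of $KG$ has infinite inversion height.
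\end{theo}

\begin{proof}
Passing to the normal core, we find a normal subgroup $G_0$ of finite index $d$ in $G$, and $N\lhd G_0$, such that $H=G_0/N$ is free and nonabelian. Put $K'=E^N$. This field is normalized by the $\bar g$ with $g\in G_0$. By the Linnell property, $K'$ and $KG_0$ generate a crossed product $K'H$, and $E^{G_0}$ is a Linnell field of fractions of $K'H$. By uniqueness it is the one in $K'((H,<))$. Since $KG_0\subseteq K'H$, Theorem~\ref{theo:group} shows that
\begin{equation}\label{eq:proper}
E_{KG_0}(j)\neq E^{G_0}\quad\text{for all } j .
\end{equation}

Let $g_1=1,g_2,\dots,g_d$ be coset representatives for $G_0$. The subring $\bigoplus_iE^{G_0}\bar g_i$ is a domain of finite left dimension over $E^{G_0}$. So it is a field, and it equals $E$. Conjugation by $\bar g_i$ preserves $E_{KG_0}(j)$, and therefore
\[
\mathcal E_j=\bigoplus_{i=1}^dE_{KG_0}(j)\,\bar g_i
\]
is a subring of $E$, with $\mathcal E_0=KG$.

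Let $0\neq f\in\mathcal E_j$. In the basis $(\bar g_i)$, right multiplication by $f$ has an invertible $d\times d$ matrix with entries in $E_{KG_0}(j)$. The first row of the inverse matrix lists the coordinates of $f^{-1}$. By Lemma~\ref{lem:gauss}, $f^{-1}\in\mathcal E_{j+d}$. Thus $E_{KG}(n)\subseteq\mathcal E_{dn}$ for all $n$. Since $\mathcal E_j\cap E^{G_0}=E_{KG_0}(j)$, it follows from \eqref{eq:proper} that $E_{KG}(n)\neq E$.
\end{proof}

This proves (B). By a theorem of Baumslag and Pride \cite{BP}, the hypothesis on $G$ holds for every finite presentation with at least two more generators than relators. For the next class of groups we get a complete answer.

\begin{coro}\label{coro:raag}
Let $(G,<)$ be an ordered group that embeds, as a group, in a finitely generated right-angled Artin group. For any field $K$ and any crossed product $KG$, the inversion height of $KG\hookrightarrow K((G,<))$ is $0$ if $G$ is trivial, $1$ if $G$ is nontrivial and abelian, and $\infty$ otherwise.
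\end{coro}

\begin{proof}
If $G$ is nontrivial and abelian, $KG$ is an Ore domain that is not a field. A nonabelian subgroup of a right-angled Artin group maps onto a free group of rank two \cite{AM}, and then Theorem~\ref{theo:large} applies.
\end{proof}

\section{Embeddings of finite inversion height}\label{sec:finite}

In this section tensor products are taken over $k$. We call a $k$-algebra $\Lambda$ an \emph{Ore tower} if it is the union of a continuous well-ordered chain of subalgebras, starting at $k$, in which each $\Lambda_{\beta+1}$ has the form $\Lambda_\beta[t;\delta]$ or $\Lambda_\beta[t,t^{-1};\alpha]$. Here $\delta$ is a $k$-derivation and $\alpha$ is a $k$-automorphism of $\Lambda_\beta$.

Concatenating chains shows that a tensor product of any family of Ore towers is an Ore tower. The Weyl algebra $W=k[u][w;d/du]$, in which $[w,u]=1$, is an Ore tower in every characteristic.

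\begin{lem}\label{lem:tower}
Let $\Lambda$ be an Ore tower, and let $F$ be a field of fractions of a $k$-algebra $S$. Then $F\otimes\Lambda$ is a left Ore domain. In its field of fractions, every $f\in F$ has the same height over $S\otimes\Lambda$ as over $S$. In particular, $\Lambda$ is a left Ore domain.
\end{lem}

\begin{proof}
We use transfinite induction along the chain. Suppose that $F\otimes\Lambda_\beta$ is a left Ore domain. Its Ore field $F_\beta$ is a field of fractions of $S\otimes\Lambda_\beta$, and $1\otimes\delta$, or $1\otimes\alpha$, extends to $F_\beta$. Then $F\otimes\Lambda_{\beta+1}$ is a left Ore domain with field of fractions $F_\beta(t;\delta)$ or $F_\beta(t;\alpha)$, and heights are preserved by Proposition~\ref{prop:HS}(i). At a limit ordinal, note that an expression with at most $n$ nested inversions involves only finitely many elements of the ring.
\end{proof}

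We shall use the Magnus--Fox embedding (see \cite[Theorem~2.11]{AD}): if $H$ is the free group on a finite set $X$, then $x\mapsto1+x$ embeds $k[H]$ in the power series algebra $k\langle\langle X\rangle\rangle$. The image contains $k\langle X\rangle$.

\begin{theo}\label{theo:range}
Let $k$ be a commutative field, $X$ a finite set with $r\geq2$ elements, and $H$ the free group on $X$. For every $n$ with $1\leq n\leq\infty$, both $k\langle X\rangle$ and $k[H]$ have a field of fractions of inversion height exactly $n$.
\end{theo}

\begin{proof}
The case $n=\infty$ is contained in Theorem~\ref{theo:group}.

The case $n=1$ is known \cite{HS07}, and we recall it using Jategaonkar's embedding \cite{Jat}. Consider the left Ore domain $k[c][x;\alpha]$ with $\alpha(c)=c^r$. The words of length $l$ in the elements $c^ix$, $0\leq i<r$, are the monomials $c^ex^l$ with $0\leq e<r^l$, each occurring once. So these elements generate a free algebra $R$. For $0\neq a\in k[c][x;\alpha]$ we have $ax^l\in R$ when $l$ is large. Thus $a=(ax^l)x^{-l}$ and $a^{-1}=x^l(ax^l)^{-1}$ have height at most one, and the Ore field has height one over $R$. The same substitution embeds $k\langle\langle X\rangle\rangle$ in $k[c][[x;\alpha]]$. So the Ore field contains a copy of $k[H]$ containing $R$, and it has height one over $k[H]$ too.

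For the remaining cases, consider the following statement, where $n\geq1$.
\begin{enumerate}
\item[$(*_n)$] There are an Ore tower $\Lambda$, with Ore field $F$, and a finitely generated subalgebra $S\subseteq\Lambda$ such that $\Lambda\subseteq F_S(n-1)\neq F$.
\end{enumerate}
It holds for $n=1$, with $S=\Lambda=k[t]$. Assuming $(*_n)$, we construct an Ore tower $\Lambda'$ with Ore field $E$, a free subalgebra $R\subseteq\Lambda'$ of rank $r$, and a copy of $k[H]$ with $R\subseteq k[H]\subseteq E$, such that
\begin{equation}\label{eq:goal}
\Lambda'\subseteq E_R(n)\subseteq E_{k[H]}(n)\neq E .
\end{equation}
This gives $(*_{n+1})$. It also gives $E_R(n+1)=E$, so $E$ is a field of fractions of height exactly $n+1$ of both $R$ and $k[H]$. The theorem then follows by induction.

\medskip
\noindent\underline{Step 1:} The coefficient ring.

Put
\[
T=\bigotimes_{i\in\Z}(S\otimes W)\ \subseteq\ \Theta=\bigotimes_{i\in\Z}(\Lambda\otimes W),
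\]
and write $a^{(i)}$ for the copy of $a$ in the $i$-th factor. Let $\Phi$ be the Ore field of the Ore tower $\Theta$. The shift $\sigma\colon a^{(i)}\mapsto a^{(i+1)}$ is an automorphism of $T$, of $\Theta$ and of $\Phi$. We claim that
\begin{equation}\label{eq:coeff}
\Theta\subseteq\Phi_T(n-1)\neq\Phi .
\end{equation}
The inclusion follows from $(*_n)$ applied in each factor. For the inequality, single out one copy of $\Lambda$ and write $\Theta=\Lambda\otimes\Lambda''$, with $\Lambda''$ an Ore tower. Then $\Phi$ is the Ore field of $F\otimes\Lambda''$, and $T\subseteq S\otimes\Lambda''$. By Lemma~\ref{lem:tower}, an element of $F\setminus F_S(n-1)$ does not lie in $\Phi_T(n-1)$.

\medskip
\noindent\underline{Step 2:} There is $s\in T$ such that the commutators $[\sigma^j(s),s]$ and their shifts generate $T$.

The algebra $S\otimes W$ is generated by $u$, $w$ and finitely many $a\in S$. Each of these is a commutator:
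\[
a=[w,au],\qquad u=[uw,u],\qquad w=[w,wu].
\]
So there are $e_1,\dots,e_{2q}\in S\otimes W$ such that the elements $[e_{2p-1},e_{2p}]$, $1\leq p\leq q$, generate $S\otimes W$. Put $s=\sum_{l=1}^{2q}e_l^{(2^l)}$. For $j=2^{2p-1}$, the equation $2^l+j=2^{l'}$ has the single solution $l=2p-1$, $l'=2p$. Different tensor factors commute, and therefore
\[
[\sigma^j(s),s]=[e_{2p-1},e_{2p}]^{(2^{2p})}.
\]
The shifts of these elements generate $T$.

\medskip
\noindent\underline{Step 3:} The embedding.

Let $\Gamma=\Z\wr\Z$ be generated by $x$ and commuting elements $c_j$, $j\in\Z$, with $xc_jx^{-1}=c_{j+1}$. Let $x$ act on $\Phi$ as $\sigma$, and let the $c_j$ act trivially. Order $\Gamma$ first by the exponent of $x$, with $x>1$, and then lexicographically on $\langle c_j\mid j\in\Z\rangle$, with all $c_j<1$. Let $\LL_j\subseteq\Phi((\Gamma,<))$ be the ring of series with coefficients in $\Phi_T(j)$. The subring
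\[
\Lambda'=\Theta[c_j\mid j\in\Z][x,x^{-1};\sigma]
\]
of $\Phi((\Gamma,<))$ is an Ore tower. The subfield $E$ that it generates is its Ore field, and $\Phi\subseteq E$. Put
\[
b_j=c_j+\sigma^j(s)=x^jb_0x^{-j},\qquad y_i=b_0^{\,i}x\quad(0\leq i<r),
\]
and let $R$ be the $k$-algebra generated by the $y_i$. We have
\[
y_{i_0}y_{i_1}\cdots y_{i_{l-1}}=b_0^{i_0}b_1^{i_1}\cdots b_{l-1}^{i_{l-1}}x^l .
\]
The $c_j$ commute with $T$ and are smaller than $1$. Hence the leading term of this word is $c_0^{i_0}\cdots c_{l-1}^{i_{l-1}}x^l$, with coefficient $1$, and distinct words have distinct leading terms.

There are finitely many words of length $l$, and they have degree $l$ in $x$. So substituting the $y_i$ for the elements of $X$ defines a homomorphism $k\langle\langle X\rangle\rangle\to\LL_0$. By the above, it sends each nonzero series to a series whose leading coefficient is a nonzero element of $k$. In particular it is injective. Thus $R$ is free on the $y_i$, and the elements $(1+y_i)^{\pm1}$ generate a copy of $k[H]$ with $R\subseteq k[H]\subseteq E$.

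\medskip
\noindent\underline{Step 4:} $E_{k[H]}(n)\neq E$.

By Step 3 and Proposition~\ref{prop:HS}(ii), the nonzero elements of $k[H]$ are units of $\LL_0$. Hence $E_{k[H]}(1)\subseteq\LL_0$. The same proposition now gives $E_{k[H]}(j+1)\subseteq\LL_j$ for all $j\geq0$. Therefore
\[
E_{k[H]}(n)\cap\Phi\subseteq\LL_{n-1}\cap\Phi=\Phi_T(n-1),
\]
which is a proper subset of $\Phi$ by \eqref{eq:coeff}.

\medskip
\noindent\underline{Step 5:} $\Lambda'\subseteq E_R(n)$.

The ring $E_R(1)$ contains $x^{\pm1}=y_0^{\pm1}$ and $b_0=y_1x^{-1}$. So it contains all the $b_j$, the commutators $[b_j,b_0]=[\sigma^j(s),s]$, and their conjugates by powers of $x$. By Step 2 it contains $T$, and then also every $c_j=b_j-\sigma^j(s)$. From $T\subseteq E_R(1)$ and \eqref{eq:coeff} we get $\Theta\subseteq\Phi_T(n-1)\subseteq E_R(n)$. Thus $E_R(n)$ contains all the generators of $\Lambda'$, and \eqref{eq:goal} is proved.
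\end{proof}

\end{document}
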